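\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Y{\mathbf{Y}}
\def\YR{\mathbf{Y}(R)}
\def\LL{\mathbf{L}}
\def\M{\mathsf{M}}
\def\F{\mathcal{F}}
\def\PP{\mathcal{P}}
\def\Tr{\mathrm{Tr}}
\def\Sym{\mathrm{Sym}}
\def\End{\mathrm{End}}
\def\id{\mathrm{id}}
\def\ot{\otimes}
\def\ov{\overline}
\def\qq{q^{-1}}
\def\dc{\delta_\circ}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{The center of braided Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The center of the braided Yangian is determined for every skew-invertible involutive symmetry and for every skew-invertible Hecke symmetry whose parameter is not a root of unity. No condition is imposed on the bi-rank. The center is a polynomial algebra, freely generated by the coefficients of one explicit series. For even symmetries a Liouville formula expresses this series via the quantum determinant of Gurevich and Saponov, so that the coefficients of the determinant freely generate the whole center. It is also shown that chains of vector evaluation representations separate the elements of any such braided Yangian, and a Poincar\'e--Birkhoff--Witt theorem is obtained.
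\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 17B37, 81R50, 20C08

\section{Introduction}

The structure theory of Drinfeld's Yangian $\Y(gl(N))$ rests on the following three facts (see \cite{MNO}).
\begin{enumerate}
\item[{\bf 1.}] The Yangian has the same size as the symmetric algebra on its generators. This is the Poincar\'e--Birkhoff--Witt (PBW) theorem.
\item[{\bf 2.}] The coefficients of the quantum determinant are central, and they freely generate the center.
\item[{\bf 3.}] Other free generators of the center are given by a trace involving the generating matrix and its inverse. The two families are linked by the quantum Liouville formula.
\end{enumerate}

D.~Gurevich and P.~Saponov \cite{GS1} attached a Yangian-like algebra $\YR$ to any involutive or Hecke symmetry $R$. For a skew-invertible {\em even} $R$ they constructed a quantum determinant and proved that it is central. Our purpose is to establish analogs of all three facts for $\YR$, without assuming $R$ to be even.

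Let us recall the setting. Let $V=\C^N$. A {\em symmetry} is an operator $R$ on $V^{\ot2}$ such that
$$
R_1R_2R_1=R_2R_1R_2,\qquad (R-qI)(R+\qq I)=0,
$$
where $R_a$ acts in the positions $a$ and $a+1$. It is {\em involutive} if $q=1$. Otherwise it is a {\em Hecke symmetry}, and then, as in \cite{GS1}, we assume that $q$ is not a root of unity. All symmetries below are skew-invertible, and $(m|n)$ is the bi-rank of $R$ (see Section 2). Even symmetries are those with $n=0$. To treat both kinds of symmetries together, we put $\lambda=q-\qq$ and
$$
\begin{array}{llll}
c(u)=\lambda u,& u^\pm=q^{\pm2}u,& u^*=q^{2(n-m)}u&\quad\mbox{in the Hecke case},\\[2pt]
c(u)=1,& u^\pm=u\pm1,& u^*=u+n-m&\quad\mbox{in the involutive case}.
\end{array}
$$
The current $R$-matrix is
\begin{equation}
R(u,v)=R-\frac{c(u)}{u-v}\,I=R^{-1}-\frac{c(v)}{u-v}\,I .
\label{Ruv}
\end{equation}
The {\em braided Yangian} $\Y=\YR$ is the unital algebra generated by the entries of $N\times N$ matrices $L[r]$, $r\ge1$, with the relations
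\begin{equation}
R(u,v)L_1(u)RL_1(v)=L_1(v)RL_1(u)R(u,v),\qquad L(u)=I+\sum_{r\ge1}L[r]u^{-r}.
\label{def}
\end{equation}

Using the $R$-trace $\Tr_R$, we introduce the series
\begin{equation}
z(u)=1+c(u)\,\Tr_R\Big(L(u^*)^{-1}\,\frac{L(u)-L(u^*)}{u-u^*}\Big)=1+\sum_{r\ge r_0}z_ru^{-r}.
\label{z}
\end{equation}
Here $r_0=1$ in the Hecke case and $r_0=2$ in the involutive case. If $m=n$, then $u^*=u$ and the fraction means $dL(u)/du$. Our main result is the following.

\begin{theorem}\label{thm:center}
For any skew-invertible involutive or Hecke symmetry $R$, the center of $\YR$ is the polynomial algebra freely generated by the elements $z_r$, $r\ge r_0$.
\end{theorem}

The center is understood in the ordinary sense: no invariance under a quantum group is required of its elements. The connection with the determinant ${\det}_{\YR}(u)$ of \cite{GS1} is as follows.

\begin{theorem}\label{thm:det}
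There is a unique series $b(u)=1+\sum_{r\ge1}b_ru^{-r}$ with central coefficients such that
\begin{equation}
z(u)=b(u)\,b(u^-)^{-1}.
\label{Liou}
\end{equation}
The elements $b_r$, $r\ge1$, freely generate the center. If the bi-rank of $R$ is $(m|0)$, then $b(u)=q^{m^2}{\det}_{\YR}(u)$.
\end{theorem}

Thus, for a general bi-rank $b(u)$ plays the role of a quantum Berezinian. Both theorems are deduced from the next one. In it, $\rho_k:\Y\to\End(V^{\ot k})[t_1,\dots,t_k]$ is the chain of $k$ vector evaluation representations, given by
\begin{equation}
L(u)\mapsto K_k(u)=R_k\cdots R_2R_1\;R_1(u,t_1)R_2(u,t_2)\cdots R_k(u,t_k),
\label{K}
\end{equation}
with the matrix indices of $L(u)$ placed in the position $k+1$. Give the entries of $L[r]$ the {\em weight} $r$, and let $\Y^d$ be the span of the products of generators of total weight at most $d$. Finally, let $h_k$ be the dimension of the commutant of $R_1,\dots,R_{k-1}$ in $\End(V^{\ot k})$, and put $h(x)=\sum_{k\ge0}h_kx^k$.

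\begin{theorem}\label{thm:pbw}
For any skew-invertible involutive or Hecke symmetry $R$,
$$
\bigcap_{k\ge0}\ker\rho_k=0\qquad\mbox{and}\qquad \sum_{d\ge0}\dim(\Y^d/\Y^{d-1})\,x^d=\prod_{r\ge1}h(x^r).
$$
\end{theorem}

By \cite[Proposition 4]{GS2}, $h(x)$ is the Hilbert series of the Reflection Equation algebra of $R$. So $\YR$ has the size of a tensor product of copies of this algebra, one for each matrix $L[r]$. If $h(x)=(1-x)^{-N^2}$, this is the size of $\Y(gl(N))$.

We now compare these statements with earlier work. The concluding remarks of \cite{GS3} assert, without proof, that the determinant accounts for all central elements of a braided Yangian. Theorem \ref{thm:det} confirms this whenever the determinant is defined. For $R$ deforming the usual flip, the PBW (deformation) property was announced in \cite{GS2} with a sketch of an argument. Commutative subalgebras of $\YR$ were constructed in \cite{GSS}, and its relation to quantum vertex algebras was studied in \cite{K}.

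More is known for particular $R$-matrices. For the Yangian of $gl(m|n)$, the Berezinian and the Liouville formula are due to M.~Nazarov \cite{N1}, and L.~Gow \cite{Go} proved that the Berezinian generates the center; see also \cite{N2}. Formula (\ref{z}) is modelled on the series of \cite{N1,MNO}. Similar central series in the quantum affine superalgebra were found in \cite{JLZ}. The center of the constant Reflection Equation algebra for the standard super $R$-matrix over $\C(q)$ is described in \cite{LLZ}.

The usual way to bound the center of a Yangian is to degenerate it to an enveloping algebra. For a general Hecke symmetry this tool is missing: $R$ need not belong to a family with a classical limit, and $\YR$ has no triangular decomposition in general. We use instead an operator which lowers the length of words and preserves the ideal $\bigcap\ker\rho_k$. It is a matrix version of the adjoint of Jing's Hall--Littlewood vertex operator \cite{J}. Its iterates produce a braided symmetrizer of Woronowicz type \cite{W}, as skew derivations do in Nichols algebras, and this symmetrizer is controlled by the semisimplicity of the Hecke algebra. The idea of proving a PBW theorem through products of evaluation representations is familiar from \cite{BK,Go,N2}.

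Section 2 contains the facts on symmetries and Hecke algebras that we need. The representations $\rho_k$ are studied in Section 3. Theorems \ref{thm:pbw}, \ref{thm:center} and \ref{thm:det} are proved in Sections 4, 5 and 6 respectively. A final remark shows that the condition on $q$ is essential in Theorem \ref{thm:center}, though not for the centrality of $z(u)$. The Yangians of RTT type from \cite{GS1} are not considered here.

\section{Symmetries and Hecke algebras}

Let $\M=\End(V)$ be the algebra of $N\times N$ matrices and let $P$ be the flip. A symmetry is {\em skew-invertible} if $\Tr_2R_{12}\Psi_{23}=P_{13}$ for some $\Psi\in\M^{\ot2}$. One then puts $C=\Tr_2\Psi$ and $\Tr_RX=\Tr(CX)$. The Hilbert series of the algebra $T(V)/\langle{\rm Im}(R+\qq I)\rangle$ is a rational function, and the degrees of its numerator and denominator form the {\em bi-rank} $(m|n)$. We use the following results of \cite[Sections 2 and 3]{GPS}. The matrix $R$ commutes with $C_1C_2$, and for any matrix $X$
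\begin{equation}
\Tr_{R(2)}R_1=I,\qquad \Tr_{R(2)}\big(R_1^{\pm1}X_1R_1^{\mp1}\big)=(\Tr_RX)\,I.
\label{tr}
\end{equation}
The number $\tau=\Tr_RI$ equals $(1-q^{2(n-m)})/\lambda$ in the Hecke case and $m-n$ in the involutive case. Hence in both cases
\begin{equation}
u^+=u+q\,c(u),\qquad u^-=u-\qq c(u),\qquad u^*=u-\tau c(u).
\label{shifts}
\end{equation}
The current $R$-matrix satisfies (see \cite[Section 4]{GS1})
\begin{gather}
R_1(u,v)R_2(u,t)R_1(v,t)=R_2(v,t)R_1(u,t)R_2(u,v),\label{YB}\\
R(u,t)R(t,u)=\theta(u,t)I,\qquad \theta(u,t)=1-\frac{c(u)c(t)}{(u-t)^2}=\frac{(u-t^+)(u-t^-)}{(u-t)^2}.\label{unit}
\end{gather}

\begin{lemma}\label{lem:span}
We have $R=\sum_\alpha A_\alpha\ot B_\alpha$, where $\{A_\alpha\}$ and $\{B_\alpha\}$ are bases of $\M$. For every $j\ge0$ the two linear maps $\M^{\ot j}\ot\M\to\M^{\ot(j+1)}$ given by
$$
X\ot M\mapsto X_{1\dots j}R_j\cdots R_1M_1,\qquad X\ot M\mapsto M_1R_1\cdots R_jX_{1\dots j}
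$$
are bijective.
\end{lemma}

\pf Write $R=\sum A_\alpha\ot B_\alpha$ with both families linearly independent. The equality $\Tr_2R_{12}\Psi_{23}=P_{13}$ shows that the $A_\alpha$ span $\M$. This gives the first claim.

Every linear operator on $\M$ is a sum of two-sided multiplications. Hence for $j\ge1$ the products $X_{1\dots j}R_jX'_{1\dots j}$ span $\M^{\ot(j+1)}$. By induction, $X'$ is a sum of terms $X''_{1\dots j-1}R_{j-1}\cdots R_1M_1$, and $X''$ commutes with $R_j$. So the first map is surjective, and therefore bijective. For the second map, reverse all products. \qed

For a matrix $X$ over any algebra put $X_{\ov1}=X_1$ and $X_{\ov{a+1}}=R_aX_{\ov a}R_a^{-1}$. The braid relation gives two rules, which we use freely. First, $R_a$ commutes with $X_{\ov b}$ if $b\ne a,a+1$. Second, conjugation by $R_aR_{a+1}$ sends $R_a,X_{\ov a},X_{\ov{a+1}}$ to $R_{a+1},X_{\ov{a+1}},X_{\ov{a+2}}$. Thus an identity between such matrices can be shifted from the positions $1,2$ to any two adjacent positions. Put
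$$
\LL_j=L_{\ov1}(u_1)L_{\ov2}(u_2)\cdots L_{\ov j}(u_j),\qquad \LL_0=1,
$$
and let $F\mapsto F^{s_a}$ interchange $u_a$ and $u_{a+1}$. Then (\ref{def}) implies
\begin{equation}
R_a(u_{a+1},u_a)\,\LL_j^{s_a}=\LL_j\,R_a(u_{a+1},u_a),\qquad 1\le a<j.
\label{exch}
\end{equation}

Let $H_j$ be the Hecke algebra with generators $g_1,\dots,g_{j-1}$, subject to the braid relations and $g_a^2=\lambda g_a+1$. Under our assumptions on $q$ it is semisimple. On power series in $x_a=u_a^{-1}$ with coefficients in $\M^{\ot j}$ define the operators
\begin{equation}
T_aF=R_aF^{s_a}-c(u_{a+1})\frac{F-F^{s_a}}{u_a-u_{a+1}}
=R_a(u_{a+1},u_a)F^{s_a}-\frac{c(u_{a+1})}{u_a-u_{a+1}}\,F.
\label{T}
\end{equation}
For a monomial $x^r=x_1^{r_1}\cdots x_j^{r_j}$ and a constant matrix $A$ this reads
\begin{equation}
T_a(x^rA)=x^{s_ar}R_aA+\kappa_a\,\frac{x^r-x^{s_ar}}{x_a-x_{a+1}}\,A,
\label{Tx}
\end{equation}
where $\kappa_a=\lambda x_a$ in the Hecke case and $\kappa_a=x_ax_{a+1}$ in the involutive case. So $T_a$ does not lower the degree in the $x$'s, and it preserves divisibility by $x_1\cdots x_j$.

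The operators $T_a$ satisfy the relations of $H_j$. Indeed, by the basis theorem for affine and degenerate affine Hecke algebras \cite{Lu}, the space $\widehat H=\C[u_1,\dots,u_j]\ot H_j$ is an algebra with the cross relations
$$
g_af-f^{s_a}g_a=-c(u_{a+1})\frac{f-f^{s_a}}{u_a-u_{a+1}}.
$$
On polynomials in the $u$'s, formula (\ref{T}) is the action of $g_a$ in the induced module $\widehat H\ot_{H_j}\M^{\ot j}$. Since $T_a$ commutes with multiplication by $u_1\cdots u_j$, the relations extend to Laurent polynomials, and then to series in the $x$'s.

Thus our series form an $H_j$-bimodule, in which $g_a$ acts by $T_a$ from the left and by $F\mapsto FR_a$ from the right. The same applies to series whose matrix entries lie in any algebra. By (\ref{exch}) and the second formula in (\ref{T}),
\begin{equation}
T_a(\LL_jF)=\LL_j\,T_aF,\qquad\mbox{in particular}\qquad T_a\LL_j=\LL_jR_a.
\label{TL}
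\end{equation}
This remains true if $\LL_j$ is replaced by its image under an algebra morphism.

For an $H_j$-bimodule $U$ let $U^H=\{F\in U:\ g_aF=Fg_a\mbox{ for all }a\}$. Define operators on $U$ by
$$
\sigma_aF=g_aFg_a,\qquad \Sym_jF=\sum_{w\in S_j}g_wFg_{w^{-1}},\qquad
\Sigma_j=1+\sigma_{j-1}+\sigma_{j-2}\sigma_{j-1}+\dots+\sigma_1\cdots\sigma_{j-1},
$$
where $\{g_w\}$ is the standard basis of $H_j$. The decomposition of $S_j$ into cosets of $S_{j-1}$ gives $\Sym_j=\Sigma_j\Sym_{j-1}$. The next lemma is the usual averaging argument for symmetric algebras (cf.\ \cite{GP}).

\begin{lemma}\label{lem:sym}
The functor $U\mapsto U^H$ is exact, and $U^H\subset\Sym_j(U)$.
\end{lemma}

\pf Exactness holds because $H_j\ot H_j^{\rm op}$ is semisimple. The bases $\{g_w\}$ and $\{g_{w^{-1}}\}$ are dual with respect to the standard trace form of $H_j$. On a simple block of size $e\times e$ this form is $\alpha\Tr$ with $\alpha\ne0$, so the component of $\omega=\sum g_wg_{w^{-1}}$ in this block is the scalar $e/\alpha$. Thus $\omega$ is central and invertible. For $F\in U^H$ we get $\Sym_j(F\omega^{-1})=F$. \qed

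\section{Chains of evaluation representations}

We adjoin one more copy of $V$ in the position $0$, so that $R_0$ acts in the positions $0$ and $1$. A matrix over $\Y$ in these two positions is regarded as a matrix in the position $1$ with entries in $\Y\ot\M$. The fraction $1/(u-t)$ is always expanded in powers of $u^{-1}$.

\begin{proposition}
The formulae
$$
\delta_t(L_1(u))=R_0L_0(u)R_0(u,t),\qquad \dc(L_1(u))=R_0L_0(u)R_0^{-1}
$$
define algebra morphisms $\delta_t,\dc:\Y\to\Y\ot\M[t]$, where the tensor product of algebras is the ordinary one.
\end{proposition}

\pf By (\ref{Ruv}), the series $K(u)=R_0L_0(u)R_0(u,t)$ has constant term $I$. Since $R_0(u,t)R_1R_0=R_1R_0R_1(u,t)$, we have
$$
K(u)R_1K(v)=R_0R_1\cdot L_0(u)R_0L_0(v)\cdot R_1(u,t)R_0(v,t).
$$
Multiply this by $R_1(u,v)$ from the left and move that factor through the three groups, using in turn the braid relation, (\ref{def}) and (\ref{YB}). The result is $K(v)R_1K(u)R_1(u,v)$, as required. For $\dc$, replace $R(u,t)$ and $R(v,t)$ by $R^{-1}$ and use the braid relation instead of (\ref{YB}). \qed

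Let $\rho_0$ be the counit $L(u)\mapsto I$, and put $\rho_k=(\rho_{k-1}\ot\id)\,\delta_{t_k}$, the new copy of $V$ receiving the number $k$. The images of $L(u)$ satisfy
\begin{equation}
K_0(u)=I,\qquad K_k(u)=R_kK_{k-1}(u)R_k(u,t_k).
\label{rec}
\end{equation}
So $\rho_k$ is the representation (\ref{K}). For a subset $S\subset\{1,\dots,k\}$ define $\rho_{k,S}$ in the same way, but with $\dc$ instead of $\delta_{t_i}$ for each $i\notin S$. Write $t_S=(t_i)_{i\in S}$.

\begin{lemma}\label{lem:conj}
The representation $\rho_{k,S}$ is conjugate, by a constant matrix, to $I^{\ot(k-|S|)}\ot\rho_{|S|}$, where $\rho_{|S|}$ is taken with the parameters $t_S$.
\end{lemma}

\pf The image of $L(u)$ is obtained from (\ref{K}) by replacing $R_i(u,t_i)$ with $R_i^{-1}$ for $i\notin S$. For $i<k$ we have
\begin{equation}
R_i\,(R_k\cdots R_1)=(R_k\cdots R_1)\,R_{i+1}
\label{pass}
\end{equation}
and $R_{i+1}R_i(u,t)R_{i+1}^{-1}=R_i^{-1}R_{i+1}(u,t)R_i$. Hence, if $i\in S$ and $i+1\notin S$, conjugation by $R_i$ moves the parameter $t_i$ to the place $i+1$. In this way we bring all parameters to the last $|S|$ places. After that the factors $R_i$ and $R_i^{-1}$ with $i\le k-|S|$ cancel. \qed

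The residue argument in the next proof is borrowed from the solution of the quantum inverse problem for spin chains \cite{MT}.

\begin{proposition}\label{prop:scalar}
If $y\in\Y$ is central, then $\rho_k(y)=\chi_k(y)\,I$, where $\chi_k(y)$ is a symmetric polynomial in $t_1,\dots,t_k$.
\end{proposition}

\pf We show by induction on $k$ that a matrix $Z$ in the positions $1,\dots,k$, with entries rational in the $t$'s, is scalar if it commutes with $K_k(u)$. This is trivial for $k=0$. For $k\ge1$, $Z$ commutes with the residue of $K_k(u)$ at $u=t_k$. By (\ref{rec}) this residue is $-c(t_k)R_kU$, where $U=K_{k-1}(t_k)$ acts in the positions $1,\dots,k$ and is invertible by (\ref{unit}).

Taking entries in the position $k+1$ and using Lemma \ref{lem:span}, we see that $Z$ commutes with $M_kU$ for every $M\in\M$. So it commutes with $U$, and then with every $M_k$. Therefore $Z$ acts only in the positions $1,\dots,k-1$. In particular it commutes with $R_k$, and hence with $K_{k-1}(u)$ by (\ref{rec}). This completes the induction.

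By (\ref{pass}) and (\ref{YB}), conjugation by the invertible matrix $R_i(t_{i+1},t_i)$ interchanges $t_i$ and $t_{i+1}$ in $K_k(u)$. Hence $\chi_k(y)$ is symmetric. \qed

\section{Lowering operator, PBW property}

Put $J=\bigcap_k\ker\rho_k$. This is a two-sided ideal of $\Y$. By the definition of $\rho_{k+1}$ and by Lemma \ref{lem:conj}, both $\delta_t$ and $\dc$ map $J$ into $J\ot\M[t]$. These morphisms agree modulo $c(t)$, so we may define
$$
\nabla_t=\frac{\dc-\delta_t}{c(t)}:\ \Y\to\Y\ot\M[t].
$$
This map also sends $J$ into $J\ot\M[t]$, and
\begin{equation}
\nabla_t(yy')=\dc(y)\nabla_t(y')+\nabla_t(y)\delta_t(y').
\label{Leib}
\end{equation}
Put
$$
Q_a=R_{a-1}\cdots R_1R_0R_1^{-1}\cdots R_{a-1}^{-1}=R_0^{-1}\cdots R_{a-2}^{-1}\,R_{a-1}\cdots R_1R_0 .
$$
The matrix $Q_a$ commutes with $R_1,\dots,R_{a-2}$ and with $\dc(L_{\ov b}(u))$ for $b>a$. From (\ref{Ruv}) we find
\begin{equation}
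\delta_t(L_{\ov a}(u))=\dc(L_{\ov a}(u))\Big(I-\frac{c(t)}{u-t}\,Q_a\Big),\qquad
\nabla_t(L_{\ov a}(u))=\frac{\dc(L_{\ov a}(u))\,Q_a}{u-t}=\frac{Q_aL_0(u)}{u-t}.
\label{nab}
\end{equation}

\begin{lemma}\label{lem:Leib}
For every $j\ge1$ we have $\nabla_t(\LL_j)=\Sigma_j\big(\dc(\LL_{j-1})\,\nabla_t(L_{\ov j}(u_j))\big)$.
\end{lemma}

\pf We first prove that
\begin{equation}
\nabla_t(L_{\ov a}(u_a))\,\delta_t(L_{\ov{a+1}}(u_{a+1}))
=\sigma_a\big(\dc(L_{\ov a}(u_a))\,\nabla_t(L_{\ov{a+1}}(u_{a+1}))\big).
\label{two}
\end{equation}
It suffices to take $a=1$. Write $u_1=u$, $u_2=v$. By (\ref{nab}) and the equality $Q_1Q_2=R_1R_0$, the left hand side is
$$
\dc(\LL_2)\,\frac1{u-t}\Big(R_0-\frac{c(t)}{v-t}R_1R_0\Big)=\dc(\LL_2)\,\frac{R_1(v,t)R_1R_0}{u-t}.
$$
By (\ref{nab}) and (\ref{TL}), the right hand side is $\dc(\LL_2)\,T_1\big(Q_2/(v-t)\big)R_1$. Formula (\ref{T}) gives
$$
T_1\Big(\frac{Q_2}{v-t}\Big)=\frac{R_1Q_2}{u-t}-\frac{c(v)\,Q_2}{(u-t)(v-t)}=\frac{R_1(v,t)\,Q_2}{u-t}.
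$$
Since $Q_2R_1=R_1R_0$, the two sides of (\ref{two}) coincide.

Now we use induction on $j$, the case $j=1$ being trivial. By (\ref{Leib}),
$$
\nabla_t(\LL_j)=G+\nabla_t(\LL_{j-1})\,\delta_t(L_{\ov j}(u_j)),\qquad G=\dc(\LL_{j-1})\,\nabla_t(L_{\ov j}(u_j)).
$$
The operator $\sigma_a$ commutes with left and right multiplication by any matrix which commutes with $R_a$ and is independent of $u_a,u_{a+1}$. So the induction hypothesis and (\ref{two}) turn the second summand into $\Sigma_{j-1}\sigma_{j-1}G$. Finally, $\Sigma_j=1+\Sigma_{j-1}\sigma_{j-1}$. \qed

Let $[\ \cdot\ ]_+$ denote the polynomial part of a Laurent series in $t^{-1}$. We define the {\em lowering operator} by
$$
\Lambda_t:\Y\to\Y\ot\M[t],\qquad \Lambda_t(y)=\big[\nabla_t(y)\,L_0(t)^{-1}\big]_+ .
$$
For $r\ge0$ we have $[t^{-r}/(u-t)]_+=u^{-r}/(u-t)$. Consequently,
$$
\Big[\frac{L_0(u)L_0(t)^{-1}}{u-t}\Big]_+=\frac{I}{u-t}.
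$$
The operator $\Sigma_j$ involves neither $t$ nor the position $0$. Hence Lemma \ref{lem:Leib} and (\ref{nab}) yield
\begin{equation}
\Lambda_t(\LL_j)=\Sigma_j\Big(\frac{\dc(\LL_{j-1})\,Q_j}{u_j-t}\Big).
\label{low}
\end{equation}

Let $\Y_j$ be the span of the products of at most $j$ generators, and let $\Y_{-1}=0$. By Lemma \ref{lem:span}, $\LL_j$ is obtained from $L_1(u_1)L_2(u_2)\cdots L_j(u_j)$ by an invertible linear transformation of $\M^{\ot j}$. So the entries of the coefficients of $\LL_j$ span $\Y_j$. By (\ref{low}), and since $J$ is an ideal,
\begin{equation}
\Lambda_t(\Y_j)\subset\Y_{j-1}\ot\M[t],\qquad \Lambda_t(J)\subset J\ot\M[t].
\label{incl}
\end{equation}

\begin{proposition}\label{prop:func}
Let $r_1,\dots,r_j\ge1$ and $A\in\M^{\ot j}$. There is a linear functional $f$ on $\Y$ which vanishes on $J+\Y_{j-1}$ and satisfies $f(\LL_j)=\Sym_j(x_1^{r_1}\cdots x_j^{r_j}A)$.
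\end{proposition}

\pf For $j=0$ take a multiple of $\rho_0$. Let $j\ge1$, and let $f'$ be a functional corresponding to $r_1,\dots,r_{j-1}$ and $B\in\M^{\ot(j-1)}$. For $M\in\M$ define $f(y)$ as the coefficient of $t^{r_j-1}$ in
$$
\Tr_0\big(M_0\,(f'\ot\id)\Lambda_t(y)\big),
$$
where the trace is the ordinary one. By (\ref{incl}), $f$ vanishes on $J+\Y_{j-1}$.

The matrix $\dc(\LL_{j-1})$ is obtained by placing $\LL_{j-1}$ in the positions $0,\dots,j-2$ and conjugating by $\beta=R_0R_1\cdots R_{j-2}$. Hence (\ref{low}) gives
$$
f(\LL_j)=\Sigma_j\big(x_j^{r_j}\,\Phi_M(f'(\LL_{j-1}))\big),\qquad
\Phi_M(X)=\Tr_0\big(M_0\,\beta X_{0\dots j-2}\,\beta^{-1}Q_j\big).
$$
For $1\le a\le j-2$ we have $\beta R_{a-1}=R_a\beta$ and $R_aQ_j=Q_jR_a$. Therefore $\Phi_M$ commutes with left and right multiplication by these $R_a$, and so with $\Sym_{j-1}$. It follows that
$$
f(\LL_j)=\Sym_j\big(x_1^{r_1}\cdots x_j^{r_j}\,\Phi_M(B)\big).
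$$

It remains to check that the matrices $\Phi_M(B)$ span $\M^{\ot j}$. By Lemma \ref{lem:span}, the products $M_0\beta B_{0\dots j-2}$ span all matrices in the positions $0,\dots,j-1$. By the second expression for $Q_j$, the span in question thus consists of all $\Tr_0(Z_{0\dots j-1}R_{j-1}\cdots R_0)$. In particular, it contains
$$
\Tr_0(M'_0Z_{0\dots j-1}R_{j-1}\cdots R_0)=\Tr_0(Z_{0\dots j-1}R_{j-1}\cdots R_0M'_0)
$$
for all $Z$ and $M'$. By Lemma \ref{lem:span} again, the matrices under the last trace span $\M^{\ot(j+1)}$. \qed

Let $\F$ be the free algebra on the entries of the matrices $L[r]$, $r\ge1$, and let $\pi:\F\to\Y$ be the projection. Denote by $\F_j^d$ the span of the words of length exactly $j$ and weight at most $d$. By Lemma \ref{lem:span}, a basis of $\F_j^d$ is formed by the entries of the matrices
\begin{equation}
L_{\ov1}[r_1]\cdots L_{\ov j}[r_j],\qquad r_a\ge1,\quad r_1+\dots+r_j\le d.
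\label{basis}
\end{equation}
Let $E_j^d$ be the quotient of the bimodule $x_1\cdots x_j\,\M^{\ot j}[[x_1,\dots,x_j]]$ by the terms of degree greater than $d$. We identify it with the dual of $\F_j^d$: the value of $F\in E_j^d$ on an entry of (\ref{basis}) is the same entry of the coefficient of $x^r$ in $F$.

\begin{proposition}\label{prop:equiv}
For $w\in\F_j^d$ the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\pi(w)\in J+\Y_{j-1}$;
\item[\rm(b)] $w$ is orthogonal to $(E_j^d)^H$;
\item[\rm(c)] $\pi(w)\in\pi(\F_0^d+\dots+\F_{j-1}^d)$.
\end{enumerate}
\end{proposition}

\pf Assume (a). If a functional $f$ vanishes on $\Y_{j-1}$, then $f(\pi(w))$ is the pairing of $w$ with $f(\LL_j)$. So Proposition \ref{prop:func} shows that $w$ is orthogonal to $\Sym_j(E_j^d)$, and (b) follows from Lemma \ref{lem:sym}.

Assume (b). Form $\LL_j$ over $\F$ and write it as $X+X'$, where $X$ consists of the words of length $j$ and $X'$ of the shorter ones. The subspace $(E_j^d)^H$ is cut out by the equations $T_aF=FR_a$. Hence $w$ is a linear combination of entries of the coefficients of degree at most $d$ in the series $T_aX-XR_a$. By (\ref{TL}), these series have the same image in $\Y$ as $X'R_a-T_aX'$. Since $T_a$ does not lower the degree, we obtain (c).

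Clearly, (c) implies (a). \qed

\noindent{\bf Proof of Theorem \ref{thm:pbw}.} An element of $J\cap\Y_j$ is congruent modulo $\Y_{j-1}$ to some $\pi(w)$ with $w\in\F_j^d$. Since (a) implies (c), it lies in $\Y_{j-1}$. By descent on $j$ we get $J=0$.

Next, filter $\Y^d$ by the subspaces $\pi(\F_0^d+\dots+\F_j^d)$. The equivalence of (b) and (c) gives
\begin{equation}
\dim\Y^d=\sum_j\dim(E_j^d)^H.
\label{dim}
\end{equation}
Filter $E_j^d$ first by degree, and then by the lexicographic order on the partition $\mu$ obtained by sorting the exponent $r$. By (\ref{Tx}), this is a filtration by sub-bimodules. Its quotients $G_\mu$ are indexed by the partitions with $j$ parts and $|\mu|\le d$. The quotient $G_\mu$ is the direct sum of the spaces $x^r\M^{\ot j}$, where $r$ runs over the rearrangements of $\mu$, and in it
$$
T_a(x^rA)=x^rR_aA\quad(r_a=r_{a+1}),\qquad T_a(x^rA)=x^{s_ar}R_a^{-1}A\quad(r_a<r_{a+1}).
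$$
Thus $G_\mu$ is generated by the summand with nondecreasing $r$. On this summand the parabolic subalgebra $H_\mu=H_{k_1}\ot H_{k_2}\ot\cdots$ acts by left multiplication, $k_i$ being the multiplicity of $i$ in $\mu$. Comparing dimensions, we get an isomorphism of bimodules $G_\mu\cong H_j\ot_{H_\mu}\M^{\ot j}$. By semisimplicity and Frobenius reciprocity,
$$
\dim G_\mu^H=\dim{\rm Hom}_{H_j}\big(V^{\ot j},H_j\ot_{H_\mu}V^{\ot j}\big)=\dim\End_{H_\mu}(V^{\ot j})=\prod_ih_{k_i}.
$$
By (\ref{dim}) and the exactness in Lemma \ref{lem:sym}, $\dim\Y^d=\sum_{|\mu|\le d}\prod_ih_{k_i}$. This is the required formula. \qed

\section{Central series, Harish-Chandra morphism}

We begin by computing the series (\ref{z}) in the representations $\rho_k$.

\begin{proposition}\label{prop:z}
We have $\delta_t(z(u))=\theta(u^*,t)^{-1}z(u)\ot I$. Consequently,
\begin{equation}
\rho_k(z(u))=\prod_{i=1}^k\frac{(u^*-t_i)^2}{(u^*-t_i^+)(u^*-t_i^-)}\;I,
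\label{eig}
\end{equation}
and all coefficients of $z(u)$ are central.
\end{proposition}

\pf Put $X=L(v)^{-1}L(u)$ and $w(u,v)=\Tr_RX$. By (\ref{unit}),
$$
\theta(v,t)\,\delta_t(X_1)=R_0(t,v)X_0R_0(u,t)=\Big(R_0+\frac{c(t)}{v-t}\Big)X_0\Big(R_0^{-1}-\frac{c(t)}{u-t}\Big).
$$
Apply the $R$-trace in the position $1$. We use (\ref{tr}), the equality $\Tr_{R(1)}R_0^{-1}=(1-\lambda\tau)I$, and the identity
$$
(1-\lambda\tau)(u-t)-(v-t)-\tau c(t)=u^*-v,
$$
which follows from (\ref{shifts}). The result is
\begin{equation}
\theta(v,t)\,\delta_t(w(u,v))=w(u,v)\,I+\frac{c(t)(u^*-v)}{(u-t)(v-t)}\,X_0.
\label{w}
\end{equation}

If $\tau\ne0$, then $u-u^*=\tau c(u)$ gives $z(u)=\tau^{-1}w(u,u^*)$, and it suffices to put $v=u^*$ in (\ref{w}).

If $\tau=0$, then $u^*=u$ and $z(u)-1$ is the value of $c(u)w(u,v)/(u-v)$ at $v=u$. So (\ref{w}) gives
$$
\theta(u,t)\,\delta_t(z(u)-1)=\Big(z(u)-1+\frac{c(u)c(t)}{(u-t)^2}\Big)I=\big(z(u)-\theta(u,t)\big)I.
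$$
This proves the first claim in both cases, and (\ref{eig}) follows by iteration. Every commutator $[z_r,y]$ is therefore annihilated by all $\rho_k$, and it vanishes by Theorem \ref{thm:pbw}. \qed

Let $Z(\Y)$ be the center of $\Y$. By Proposition \ref{prop:scalar} and Theorem \ref{thm:pbw}, we have an injective morphism
$$
\chi=(\chi_k)_{k\ge0}:\ Z(\Y)\to\prod_{k\ge0}\C[t_1,\dots,t_k]^{S_k},
$$
which we call the {\em Harish-Chandra morphism}. For a polynomial $\varphi$ in the ideal $c(t)\C[t]$ consider the sequence
$$
p(\varphi)=\big(\varphi(t_1)+\dots+\varphi(t_k)\big)_{k\ge0},
$$
and let $\Gamma$ be the unital algebra generated by all such sequences. When $\varphi$ runs over a basis of $c(t)\C[t]$, the $p(\varphi)$ generate $\Gamma$ freely. Indeed, the power sums of degrees $1,\dots,r$ are algebraically independent for each $k\ge r$, and the sequence $p(1)=(k)_{k\ge0}$, which occurs in the involutive case, takes infinitely many values.

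\begin{proposition}\label{prop:image}
The image of $\chi$ is contained in $\Gamma$.
\end{proposition}

\pf Let $y\in\Y^d$ be central, and write $\chi_k$ for $\chi_k(y)$. Consider the symmetric polynomials
$$
\psi_k=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}\chi_{|S|}(t_S).
$$
By Lemma \ref{lem:conj}, $\psi_kI=\sum_S(-1)^{k-|S|}\rho_{k,S}(y)$. This matrix is obtained from $y$ by applying successively the $k$ maps $\delta_{t_i}-\dc=-c(t_i)\nabla_{t_i}$, and then the counit. So $\psi_k$ is divisible by $c(t_1)\cdots c(t_k)$. The maps $\delta_t$ and $\dc$ do not raise the weight, and by (\ref{nab}) and (\ref{Leib}) the map $\nabla_t$ lowers it. Hence $\psi_k=0$ for $k>d$. Inclusion-exclusion now gives, for all $k$,
$$
\chi_k=\sum_{s=0}^d\frac1{s!}\sum_{i_1,\dots,i_s}\psi_s(t_{i_1},\dots,t_{i_s}),
$$
where $i_1,\dots,i_s$ are pairwise distinct indices from $1$ to $k$.

Thus $\chi(y)$ is a linear combination of sequences $\sum\varphi_1(t_{i_1})\cdots\varphi_s(t_{i_s})$, with pairwise distinct indices and $\varphi_a\in c(t)\C[t]$. Since $c(t)\C[t]$ is closed under multiplication, such a sequence differs from $p(\varphi_1)\cdots p(\varphi_s)$ by sequences of the same kind with smaller $s$. By induction it belongs to $\Gamma$. \qed

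\noindent{\bf Proof of Theorem \ref{thm:center}.} Write $\log z(u)=\sum_{r\ge r_0}\zeta_r\,(u^*)^{-r}/r$. The families $\{\zeta_r\}$ and $\{z_r\}$ are related by an invertible triangular polynomial change of variables. By (\ref{eig}),
$$
\chi(\zeta_r)=p(\varphi_r),\qquad \varphi_r(t)=(t^+)^r+(t^-)^r-2t^r.
$$
In the Hecke case $\varphi_r=(q^r-q^{-r})^2t^r$. In the involutive case the leading term of $\varphi_r$ is $r(r-1)t^{r-2}$. In either case the $\varphi_r$, $r\ge r_0$, form a basis of $c(t)\C[t]$. So the elements $\chi(\zeta_r)$ freely generate $\Gamma$. Since $\chi$ is injective and takes values in $\Gamma$, it is an isomorphism $Z(\Y)\to\Gamma$, and the $\zeta_r$ freely generate $Z(\Y)$. \qed

\section{Determinant, Berezinian, Liouville formula}

Suppose that the bi-rank of $R$ is $(m|0)$. Let $\PP$ be the skew-symmetrizer in the positions $1,\dots,m$. It is the image of the idempotent of $H_m$ corresponding to the character $g_a\mapsto-\qq$. It is known that $\PP$ has rank one, that $\Tr_{R(1\dots m)}\PP=q^{-m^2}$, and that the skew-symmetrizer on $V^{\ot(m+1)}$ is zero (see \cite{G} and \cite[Section 2]{GS1}). Specialize the variables in $\LL_m$ by $u_1=u$ and $u_{a+1}=u_a^-$. The determinant of \cite{GS1} is
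$$
{\det}_{\YR}(u)=\Tr_{R(1\dots m)}(\PP\,\LL_m).
$$
We put $D(u)=q^{m^2}{\det}_{\YR}(u)$. This series has constant term $1$.

\begin{proposition}\label{prop:D}
If the bi-rank of $R$ is $(m|0)$, then
$$
\rho_k(D(u))=\prod_{i=1}^k\frac{u^*-t_i}{u^*-t_i^-}\;I.
$$
\end{proposition}

\pf Since $R(u,u^-)=R-qI$, the defining relations give $(R_a-qI)\LL_m=\LL_m^{s_a}(R_a-qI)$. Multiplying by $\PP$ from the left and by $R_a+\qq I$ from the right, we get $\PP\LL_m(R_a+\qq I)=0$. Hence, as in \cite{GS1},
$$
\PP\LL_m=\PP\LL_m\PP=D(u)\PP .
$$
Apply $\delta_t$ and $\dc$ to this equality. With the notation $\gamma_a=c(t)/(u_a-t)$, formula (\ref{nab}) gives
\begin{equation}
\delta_t(D(u))\,\PP=\dc(D(u))\,\PP\,(I-\gamma_1Q_1)\cdots(I-\gamma_mQ_m).
\label{dD}
\end{equation}

We compute the last product. Conjugating the equality $Q_1Q_2=R_1Q_1$, we get $Q_aQ_b=R'Q_a$ for $a<b\le m$, where $R'$ is a conjugate of $R_a$ in the group generated by $R_1,\dots,R_{m-1}$. Thus $\PP Q_aQ_b=-\qq\PP Q_a$. Also, $1+\qq\gamma_b=q^{-2}\gamma_b/\gamma_{b-1}$ by (\ref{shifts}). Therefore
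$$
\PP\prod_{a=1}^m(I-\gamma_aQ_a)=\PP-\sum_{a=1}^m\gamma_a\prod_{b>a}(1+\qq\gamma_b)\,\PP Q_a
=\PP-\gamma_m\sum_{a=1}^mq^{2a-2m}\,\PP Q_a.
$$
From $R_0=R_0^{-1}+\lambda I$ we obtain
$$
\PP Q_a=(-q)^{1-a}\,\PP R_0^{-1}R_1^{-1}\cdots R_{a-1}^{-1}+\lambda\PP.
$$
The sum $\PP+\sum_{a=1}^m(-q)^a\PP R_0^{-1}\cdots R_{a-1}^{-1}$ is a multiple of the skew-symmetrizer in the positions $0,\dots,m$, so it vanishes. It follows that
$$
\sum_{a=1}^mq^{2a-2m}\,\PP Q_a=q^{1-2m}\PP+q(1-q^{-2m})\PP=q\PP.
$$
Now (\ref{dD}) becomes $\delta_t(D(u))=(1-q\gamma_m)\,\dc(D(u))$. Since $u_m^-=u^*$,
$$
1-q\gamma_m=\frac{u_m-t^+}{u_m-t}=\frac{u^*-t}{u^*-t^-}.
$$
The proposition follows by induction on $k$ with the help of Lemma \ref{lem:conj}. \qed

\noindent{\bf Proof of Theorem \ref{thm:det}.} Let the bi-rank be arbitrary. The operator $f(u)\mapsto f(u)-f(u^-)$ sends $u^{-r}$ to $(1-q^{2r})u^{-r}$ in the Hecke case, and to $-ru^{-r-1}+O(u^{-r-2})$ in the involutive case. So it is a triangular bijection from $u^{-1}\C[[u^{-1}]]$ onto $u^{-r_0}\C[[u^{-1}]]$. Taking logarithms in (\ref{Liou}), we see that $b(u)$ exists and is unique. We also see that the families $\{b_r\}$ and $\{z_r\}$ are related by an invertible triangular polynomial change of variables. By Theorem \ref{thm:center}, the $b_r$ freely generate the center.

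Now let $n=0$. By Proposition \ref{prop:D} and Theorem \ref{thm:pbw}, $D(u)$ is central. Moreover,
$$
\chi_k(D(u^-))=\prod_{i=1}^k\frac{u^*-t_i^+}{u^*-t_i}.
$$
Comparison with (\ref{eig}) shows that $D(u)D(u^-)^{-1}$ and $z(u)$ have the same image under $\chi$. Hence they are equal, and $D(u)=b(u)$ by uniqueness. \qed

\begin{remark}\rm
Theorem \ref{thm:center} does not extend to roots of unity. Take $N=1$ and $R=q$, where $q^2$ has finite order $\ell\ge2$. Then $\Y$ is a commutative polynomial algebra and $z(u)=L(u)/L(q^{-2}u)$. The characters $L(u)\mapsto1$ and $L(u)\mapsto1+u^{-\ell}$ agree on all $z_r$, so these elements do not generate the center.

By contrast, $z(u)$ is central for every $q\ne0$, provided it is defined. Here we put $u^*=u-\tau c(u)$, and the proviso means that $\lambda\tau\ne1$. Indeed, formulae (\ref{tr}) hold for every skew-invertible braiding, so the computation of $\delta_t(z(u))$ remains valid. By (\ref{def}), the matrices
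$$
L_1(v)^{-1}R(u,v)L_1(u)\qquad\mbox{and}\qquad L_1(u)R(u,v)L_1(v)^{-1}
$$
are conjugate by $R$. Applying $\Tr_{R(12)}$ and cancelling the factor $(u^*-v)/(u-v)$, we get $w(u,v)=\Tr_R(L(u)L(v)^{-1})$.

Next, by (\ref{def}) the morphism $\delta'_t(y)=L_0(t)\delta_t(y)L_0(t)^{-1}$ sends $L_1(u)$ to $R_0(u,t)L_0(u)R_0$. For $X=L(u)L(v)^{-1}$ this gives $\theta(v,t)\delta'_t(X_1)=R_0(u,t)X_0R_0(t,v)$. So (\ref{w}) holds for $\delta'_t$ with this $X$, and $\delta'_t(z(u))=\theta(u^*,t)^{-1}z(u)\ot I$. Comparing with the formula for $\delta_t(z(u))$, we conclude that $L(t)z(u)=z(u)L(t)$.
\end{remark}

\end{document}
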